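# Diffuse light scattering from nanoparticle overlayers on waveguides: Bounds to all orders in the multiple scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower bounds on the diffuse reflectance of a particle layer on a layered sample directly from Maxwell's equations. No closure approximation is made, and the shapes and positions of the particles are arbitrary. Averaged over a frequency band, the reflectance lies between a direct term and the sum of that term and the power initially launched into guided modes. The remainder is explicit and stays bounded as the mode lifetimes diverge. For a thin overlayer both bounds are proportional to the intensity of the driving field, and examples show that they are sharp. For a lattice gas of spheres of diameter $h$, the bounds are of order $(kh)^4$ and are fixed by the fluctuations of the electrostatic dipole moment. The remainder is then $O((kh)^{4+\gamma})$ for every $\gamma<1$.

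## I. INTRODUCTION

Disordered layers of nanoparticles are used to trap light in solar cells and to control the appearance of surfaces [1]. The sample underneath is often a waveguide. Light scattered by one particle can then reach very many others, and the multiple-scattering series need not converge even if each particle scatters weakly.

Stuart and Hall [2] observed strong long-wavelength maxima in the diffuse scattering from silver islands on Si/SiO$_2$/Si. They ascribed them to a dipole-dipole interaction carried by guided modes, a picture developed by Soller and Hall [3]. Johansson [4] treated a lattice gas of spheres in the coherent potential approximation (CPA) with ladder vertex corrections. He found that the maxima follow the field that drives the particles, and argued that the guided modes have too little phase space to matter. Catchpole and Pillai [5] instead stressed the cross section of a single dipole for waveguided light. None of these calculations has an error estimate.

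Current models of diffuse reflectance combine independent scattering with a structure factor and a heuristic multiple-scattering correction [1,6]. Full-wave methods can handle several hundred particles on a substrate [7]. Rigorous homogenization has given effective boundary conditions for random sound-soft coatings [8]. For light trapping there are limits based on mode counting and on radiative transfer [9]. To our knowledge, there is no controlled theory of the diffuse light from a dense overlayer on a waveguide with arbitrarily weak damping.

Here we obtain such a theory, in the form of two-sided bounds. We use the known device of evaluating a frequency-averaged extinction or emission rate at complex frequency [10]. That device does not apply directly to diffuse intensities, which are not analytic functions. The new step is to apply it also to the interference between promptly emitted and rescattered light, for each detector separately. Energy conservation then turns lower bounds for some detectors into an upper bound for the remaining one.

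The main results are Eq. (3.5) for any overlayer, Eq. (3.9) for a thin one, and Eq. (3.11) for the lattice gas of Ref. [4]. They establish the role of the driving field without the CPA. They also show that the guided modes can contribute at leading order, and give the largest possible size of that contribution.

Section II sets up the field equations and Sec. III derives the bounds. Section IV discusses their consequences and limitations, and Sec. V is a summary. Three appendices supply the technical estimates and an example.

## II. BASIC THEORY

### A. Field equations

The sample is a finite stack of isotropic, nonmagnetic layers on a half-space, and fills $z<0$. Particles of susceptibility $\chi=\epsilon-1$ occupy an arbitrary region $\Omega$ in the slab $0<z<h$. The arrangement is repeated with period $L$ in both lateral directions, where $L$ may be as large as we like.

We put $k=\omega/c$ and consider a band $I=[k_1,k_2]$. All materials are local, causal and passive, with permittivities that are analytic near $I$. We give each of them a nonzero absorption, which may be arbitrarily small. The operators below are then continuous up to the real $k$ axis.

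Fields are expanded in diffraction orders $\mathbf Q$, with the scalar product
$$(v,v')=h^{-1}\sum_{\mathbf Q}\int_0^h v_{\mathbf Q}^*\cdot v'_{\mathbf Q}\,dz .$$
For a unit wave at normal incidence, the polarization $\epsilon_0b$ obeys
$$b=\chi 1_\Omega(E_d+Gb),\qquad E_d=\hat x\,(e^{-ikz}+re^{ikz}).\tag{2.1}$$
Here $E_d$ is the driving field and $r$ is the reflection coefficient of the bare sample. The Green's operator is $G=-\hat z\hat z+F$, where $F$ is diagonal in $\mathbf Q$ and has the kernel [11]
$$F_{\mathbf Q}=\frac{ik}{2\nu}\Big[(\hat s\hat s+\hat p_\pm\hat p_\pm)e^{i\kappa|z-z'|}+(r_s\hat s\hat s+r_p\hat p_+\hat p_-)e^{i\kappa(z+z')}\Big].\tag{2.2}$$
We use $\kappa=k\nu=\sqrt{k^2-Q^2}$ with $\operatorname{Im}\kappa\ge0$, $u=Q/k$, $\hat s=\hat z\times\hat Q$, and $\hat p_\pm=u\hat z\mp\nu\hat Q$. The sign $\pm$ is that of $z-z'$. Guided modes are poles of the reflection coefficients $r_s(Q,k)$ and $r_p(Q,k)$.

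The solution of Eq. (2.1) is $b=TE_d$, with
$$T=1_\Omega\,(\chi^{-1}-1_\Omega G1_\Omega)^{-1}1_\Omega .\tag{2.3}$$

### B. Complex frequencies

Consider the rectangle $k=k'+ik''$ with $k'\in I$ and $0<k''\le\eta\le k_1$. Fix a wave number $K\ge2\max|k|$, in practice larger than that of every guided mode. Appendix A shows that $T$ and $F$ are analytic in the rectangle, and that
$$\|T\|\le t\,\frac{\eta}{k''},\qquad \|F_{\mathbf Q}\|\le g\,\frac{\eta}{k''}\quad(Q\le K),\tag{2.4}$$
where
$$g=\frac{4hK^2}{\eta},\qquad \frac1t=k_1\min_{k'\in I}\,\operatorname{Im}\frac{-1}{k\chi}\Big|_{k=k'+i\eta}.$$
These constants are the same for every $\Omega$, every $L$ and every passive sample. For a Drude metal with plasma wave number $k_p$, we have $t\le k_p^2/\eta k_1$ whatever the damping.

### C. Long-range interaction and emitted power

Let $\Pi$ project on the orders $0<Q\le K$, and let $\Pi_0$ project on $Q=0$. We write
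$$G=G_0+G_1,\qquad G_1=\Pi F .$$
The operator $G_1$ carries the diffuse radiation and the guided modes. The operator $G_0$ carries the near fields and the specular wave.

At real $k$ both parts have a nonnegative imaginary part, where $\operatorname{Im}X=(X-X^\dagger)/2i$. Let $T_0$ be given by Eq. (2.3) with $G_0$ in place of $G$. Then $\operatorname{Im}T_0\ge0$ as well.

Our reference solution is $b_0=T_0E_d$, and we put $\beta=\Pi b_0$. It includes near-field coupling to all orders, but no guided-mode resonances. The resolvent identity gives
$$b=b_0+d,\qquad d=TG_1\beta=T_0G_1b.\tag{2.5}$$

For a nonnegative operator $\Gamma=\Pi\Gamma\Pi$, define $P_\Gamma(v)=kh\,(v,\Gamma v)$. With $\Gamma_{\rm tot}=\operatorname{Im}G_1$, the quantity $P_{\rm tot}(b)$ is the fraction of the incident power delivered to the orders $0<Q\le K$. This power either enters the sample or travels upward. The upward part corresponds to an operator $0\le\Gamma_\uparrow\le\Gamma_{\rm tot}$, and Eq. (2.2) gives
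$$P_\uparrow(b)=\sum_{0<Q<k}\frac{k^2}{4\nu}\sum_{\sigma=s,p}\Big|\int_0^h f_\sigma\cdot b_{\mathbf Q}\,dz\Big|^2,\tag{2.6}$$
with $f_s=\hat s(e^{-i\kappa z}+r_se^{i\kappa z})$ and $f_p=\hat p_+e^{-i\kappa z}+r_p\hat p_-e^{i\kappa z}$.

A detector with a smooth angular acceptance $0\le\psi(\mathbf Q,k)\le1$ measures the diffuse reflectance
$$R=P_{\psi\Gamma_\uparrow}(b).$$
The choice $\psi=1$ collects the whole hemisphere.

## III. DISORDERED OVERLAYER

### A. Frequency average

Let $w(k)\ge0$ be a normalized weight with four continuous derivatives, supported inside $I$. We write $\overline X=\int wX\,dk$.

We need a standard estimate for boundary values of analytic functions [12]. Let $X(k)$ be an operator that is analytic in the rectangle and continuous up to $I$, with $\|X\|\le M(\eta/k'')^3$. Let $\phi(k)$ be a $C^4$ trace-class operator supported inside $I$. Then
$$\Big|\int\operatorname{Tr}(\phi X)\,dk\Big|\le M\,N(\phi),\qquad N(\phi)=\sum_{j=0}^4\eta^j\int\|\partial_k^j\phi\|_1\,dk,\tag{3.1}$$
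where $\|\cdot\|_1$ is the trace norm.

To prove this, set
$$\Phi(k'')=\int dk'\sum_{j=0}^3\frac{(ik'')^j}{j!}\operatorname{Tr}\big[\phi^{(j)}(k')X(k'+ik'')\big].$$
Analyticity gives $\partial_{k''}X=i\partial_{k'}X$. After an integration by parts the sum telescopes, and
$$\Phi'(k'')=-\frac{i(ik'')^3}{6}\int\operatorname{Tr}[\phi^{(4)}X]\,dk' .$$
The factor $k''^3$ cancels the growth of $X$. Equation (3.1) follows from $|\Phi(0)|\le|\Phi(\eta)|+\int_0^\eta|\Phi'|$.

### B. Bounds for an arbitrary configuration

Take any $\Gamma$ that is $C^4$ in $k$. By Eq. (2.5),
$$P_\Gamma(b)=P_\Gamma(\beta)+P_\Gamma(d)+2kh\operatorname{Re}\operatorname{Tr}\big[\beta\beta^\dagger\Gamma\;TG_1\big].$$
All the resonant structure of the last term is in the analytic factor $TG_1$, whose norm is at most $tg(\eta/k'')^2$. Equation (3.1) therefore gives
$$\big|\overline{P_\Gamma(b)}-\overline{P_\Gamma(\beta)}-\overline{P_\Gamma(d)}\big|\le\delta_\Gamma\equiv2tg\,N(wkh\,\beta\beta^\dagger\Gamma).\tag{3.2}$$
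Up to this remainder, the rescattered light does not interfere with the promptly emitted light on average. It can only add to the signal.

Next we limit how much it can add. Put $E_1=G_1b$, so that $b=b_0+T_0E_1$. Taking the imaginary part of $(b,E_1)$ and using Eq. (2.5) again, we obtain the exact identity
$$P_{\rm tot}(b)+A=P_{\rm tot}(\beta)+kh\operatorname{Im}(\beta,G_1TG_1\beta),\tag{3.3}$$
where $A=kh\operatorname{Im}(E_1,T_0E_1)\ge0$. The term $A$ is the power that $d$ loses to particle absorption, near-field absorption and the specular order. Since $\|G_1TG_1\|\le tg^2(\eta/k'')^3$,
$$\big|\overline{P_{\rm tot}(b)}+\overline A-\overline{P_{\rm tot}(\beta)}\big|\le\delta\equiv tg^2N(wkh\,\beta\beta^\dagger).\tag{3.4}$$
No smoothness of $\Gamma_{\rm tot}$ was used here, so the guided-mode peaks may be arbitrarily sharp.

Now choose a smooth cutoff $0\le\vartheta(Q,k)\le1$. It should vanish near the light line $Q=k$ and near the sharp modes. Define
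$$\Gamma_1=\psi\vartheta\Gamma_\uparrow,\qquad \Gamma_2=\vartheta\Gamma_{\rm tot}-\Gamma_1,$$
$$D=P_{\Gamma_1}(\beta),\qquad U=P_{(1-\vartheta)\Gamma_{\rm tot}}(\beta).$$
Thus $D$ is the power that the reference solution sends directly to the detector. The quantity $U$ is the power it launches into the excluded waves, which are the guided modes and a fringe of grazing waves.

Both $\Gamma_1$ and $\Gamma_2$ are smooth and nonnegative, and
$$\Gamma_1\le\psi\Gamma_\uparrow\le\Gamma_{\rm tot}-\Gamma_2 .$$
For the lower bound we apply Eq. (3.2) to $\Gamma_1$. For the upper bound we apply Eq. (3.4) to $\Gamma_{\rm tot}$ and Eq. (3.2) to $\Gamma_2$. Dropping the nonnegative terms $P_\Gamma(d)$ and $A$, we arrive at
$$\boxed{\;\overline D-\delta_{\Gamma_1}\le\overline R\le\overline D+\overline U+\delta+\delta_{\Gamma_2}.\;}\tag{3.5}$$
This holds for every configuration and every $h$. It can therefore be averaged over any ensemble, whatever its correlations.

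### C. Thin overlayer and the driving field

We now let $\xi=Kh$ be small, but keep the near-field coupling arbitrary. Let $T_n$ be given by Eq. (2.3) with $G$ replaced by $G_n=G_0-\Pi_0F$, which contains only near fields. We make two assumptions.

1. The coefficients $r_s$ and $r_p$ are bounded, with four $k$ derivatives, at $Q=0$ and on the support of $\vartheta$.
2. The operator $T_n$ is bounded on $I$, with four derivatives. In other words, the band avoids the particle plasmons.

Below, $C$ and the $O$ terms depend on these bounds and on $t,I,\eta,K,w,\psi,\vartheta$. They do not otherwise depend on $h$, $L$ or $\Omega$, nor on the damping of the excluded modes.

We have $b_0=T_ne$, where $e=E_d+\Pi_0Fb_0$ is laterally uniform. Since $\Pi_0F=O(\xi)$, the field $b_0$ is bounded, with four derivatives, for small $\xi$. Expanding Eqs. (2.1) and (2.2) at $Q=0$ gives
$$e=(1+r)\hat x+\xi\sum_{i=1}^3c_i(k)e_i+O(\xi^2),$$
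with $e_1=\hat x$, $e_2=\hat y$, $e_3=(z/h)\hat x$ and bounded coefficients $c_i$. Define
$$B=\xi+\max_{i,\;j\le4,\;k\in I}\eta^j\|\Pi\,\partial_k^jT_ne_i\| .$$
Then, including four derivatives,
$$\beta=(1+r)\beta_1+O(\xi B),\qquad\beta_1=\Pi T_n\hat x .\tag{3.6}$$
The quantities $g$, $\Gamma_1$ and $\Gamma_2$ are all $O(\xi)$. Hence the three remainders in Eq. (3.5) are $O(\xi^3B^2)$.

It remains to simplify $D$ and $U$. We replace $\beta$ by $(1+r)\beta_1$, and set the exponentials in Eqs. (2.2) and (2.6) equal to one. In the smooth forms $D$ and $P_{\vartheta\Gamma_{\rm tot}}(\beta)$ this costs $O(\xi^3B^2)$ at each frequency.

In $P_{\rm tot}(\beta)=kh\operatorname{Im}\operatorname{Tr}(\beta\beta^\dagger G_1)$ we use Eq. (3.1). The first replacement changes $\beta\beta^\dagger$ by $O(\xi B^2)$, while $\|G_1\|\le g\eta/k''$. The second changes $G_1$ by at most $C\xi^2\eta/k''$, as shown in Appendix A. Both cost $O(\xi^3B^2)$ after the frequency average. Subtracting $P_{\vartheta\Gamma_{\rm tot}}(\beta)$ gives the same accuracy for $\overline U$.

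The part of Eq. (2.2) that is odd in $z-z'$ is now Hermitian and drops out of the power. What remains depends only on the dipole density $m_{\mathbf Q}=\int_0^h(T_n\hat x)_{\mathbf Q}\,dz$, through
$$D_*=k^2\!\!\sum_{0<Q<k}\!\psi\vartheta\,m_{\mathbf Q}^\dagger\rho_\uparrow m_{\mathbf Q},\qquad U_*=k^2\!\!\sum_{0<Q\le K}\!(1-\vartheta)\,m_{\mathbf Q}^\dagger\rho\,m_{\mathbf Q}.\tag{3.7}$$
The nonnegative matrices $\rho_\uparrow$ and $\rho$ are the familiar emission factors of a dipole on the bare sample [11]:
$$
\begin{aligned}
m^\dagger\rho_\uparrow m&=\frac{|(1+r_s)\,\hat s\cdot m|^2+|u(1+r_p)m_z-\nu(1-r_p)\hat Q\cdot m|^2}{4\nu},\\
m^\dagger\rho\,m&=\operatorname{Re}\frac{m^\dagger\big[(1+r_s)\hat s\hat s+\nu^2(1-r_p)\hat Q\hat Q+u^2(1+r_p)\hat z\hat z+u\nu r_p(\hat z\hat Q-\hat Q\hat z)\big]m}{2\nu}.
\end{aligned}\tag{3.8}
$$
We conclude that
$$\boxed{\;\overline{|1+r|^2D_*}-C\xi^3B^2\le\overline R\le\overline{|1+r|^2(D_*+U_*)}+C\xi^3B^2 .\;}\tag{3.9}$$
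The leading terms are $O(\xi^2B^2)$, one power of $\xi$ larger than the remainder.

### D. Lattice gas

We turn to the model of Ref. [4]. Spheres of diameter $h$ independently occupy the sites of a square lattice of spacing $a$, each with probability $p$. The ratio $h/a<1$ is fixed, and the spheres may be close together. No multipole truncation is made.

Let $G_s$ and $T_s$ be the electrostatic versions of $G$ and $T$ above a half-space with the permittivity $\epsilon_1$ of the top layer. Put $r_\infty=(\epsilon_1-1)/(\epsilon_1+1)$. We keep assumption 1 and replace assumption 2 by
$$\|T_s\|\le C,\qquad |r_s|+|r_p-r_\infty|\le CK^2/Q^2\quad(Q\ge K).\tag{3.10}$$
These are to hold for all configurations, in a complex neighborhood of $I$.

The second condition holds for large enough $K$, unless two adjacent permittivities add up to zero. For a transparent top layer, the first holds for dielectric spheres and for metal spheres with sufficiently negative $\epsilon$, however small their absorption (Appendix B).

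Let $\epsilon_0\mathbf M$ be the total dipole moment of the $L\times L$ cell in a unit electrostatic field $\hat x$. With $\langle\cdot\rangle$ the disorder average and $\delta\mathbf M=\mathbf M-\langle\mathbf M\rangle$, define
$$\mathsf S=L^{-2}\langle\delta\mathbf M\,\delta\mathbf M^\dagger\rangle .$$
Appendix B proves that $\mathsf S=O(a^4)$ and $\langle B^2\rangle=O(\xi^2)$. It also proves that $m_{\mathbf Q}m_{\mathbf Q}^\dagger$ may be replaced by $\mathsf S/L^2$ in Eq. (3.7), at a cost $O(\xi^{4+\gamma})$ for any $0<\gamma<1$. Calling the results $D_S$ and $U_S$, we have
$$\boxed{\;\overline{|1+r|^2D_S}-C_\gamma\xi^{4+\gamma}\le\langle\overline R\rangle\le\overline{|1+r|^2(D_S+U_S)}+C_\gamma\xi^{4+\gamma},\;}\tag{3.11}$$
uniformly in $L$, in $p$ and in the damping of the guided modes.

For $L\to\infty$ the sums become integrals. With $\psi=1$, $S_\parallel=S_{xx}+S_{yy}$ and $S_z=S_{zz}$, the angular integration gives
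$$D_S=\frac{k^4}{16\pi}\int_0^1\frac{u\,du}{\nu}\,\vartheta\,\Big\{S_\parallel\big[|1+r_s|^2+\nu^2|1-r_p|^2\big]+2S_zu^2|1+r_p|^2\Big\},\tag{3.12}$$
$$U_S=\frac{k^4}{8\pi}\int_0^{K/k}u\,du\,(1-\vartheta)\operatorname{Re}\frac{S_\parallel\big[1+r_s+\nu^2(1-r_p)\big]+2S_zu^2(1+r_p)}{\nu}.\tag{3.13}$$

As a check, remove the sample, let $\vartheta\to1$, and take independent dipoles of polarizability $\alpha$ and areal density $n$, so that $S_\parallel=n|\alpha|^2$. Then $D_S=nk^4|\alpha|^2/12\pi$, which is half the Rayleigh scattered power, as it should be.

## IV. RESULTS AND DISCUSSION

The driving intensity $|1+r|^2$ multiplies both bounds in Eq. (3.9). Where the interference in the sample suppresses this field, it suppresses the band-averaged scattering in the same proportion, for any arrangement of particles. This proves, for thin overlayers, the role that Ref. [4] assigned to the driving field.

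The driving field is not the only source of spectral structure. Equation (3.12) has a second interference factor, $|1+r_s|^2$ or $|1-r_p|^2$, for the outgoing wave. This factor is known from single-particle models [6], and here it belongs to a bound on the full solution.

The interaction proposed by Stuart and Hall has a definite ceiling. Up to the remainder, it can raise $\overline R$ by at most the factor $1+\overline U/\overline D$. This factor does not diverge with the propagation length. As the damping of a mode tends to zero, its peak in Eq. (3.13) becomes a delta function of finite weight.

Strong enhancements must therefore be narrow. The frequencies at which $R$ exceeds $\Lambda$ times the upper bound have total weight at most $1/\Lambda$. This applies to periodic arrays too.

The guided modes are nevertheless not negligible in general. The phase-space argument of Ref. [4] assigns them two weak scattering events and a narrow interval of wave vectors. But $U_S$ is of the same order $k^4a^4$ as $D_S$. For lossless particles on a lossless, mirror-backed sample, Eq. (3.4) shows that all this power is emitted again, either diffusely or into the specular order. The second scattering event then carries no small factor, because the light stays in the guide until it occurs.

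Both bounds are sharp. If the sample has no sharp modes, $\vartheta$ need only exclude a thin grazing fringe. Its contribution to $\overline U$ vanishes with its width, so the bounds merge and Eq. (3.12) is the exact long-wavelength law. At the other extreme, Appendix C constructs overlayers that return an arbitrarily large fraction of $\overline U$ as nonspecular light. The coefficient of $\overline U$ in Eq. (3.5) therefore cannot be reduced.

Even when the bounds merge, the result differs from the CPA. Consider point dipoles of real polarizability $\alpha$, without a sample, with static coupling tensors $V_{jl}$. Put $v=p(1-p)$, $\tau_1=\sum_l(V_{0l})_{xx}$ and $\tau_2=\sum_l(V_{0l}^2)_{xx}>0$. Expanding $\mathbf M$ in products of the occupation fluctuations gives
$$a^2\operatorname{Tr}\mathsf S=v\big\{\alpha+2p\alpha^2\tau_1+\alpha^3[3p^2\tau_1^2+(2p-3p^2)\tau_2]\big\}^2+2v^2\alpha^4\tau_2+O(\alpha^5).\tag{4.1}$$
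The curly bracket is the $p$ derivative of the mean moment per site. The last term shown comes from pairs of fluctuations.

In the CPA, the occupied and empty single-site $T$ matrices differ by $\alpha+p(1-2p)\alpha^3\tau_2$ to this order. Screening of the incoming and outgoing waves multiplies this by $(1-p\alpha\tau_1)^{-2}$, and the ladder adds $v^2\alpha^4\tau_2$ to the intensity. The CPA thus falls short of Eq. (4.1) by $3v^2\alpha^4\tau_2$. This relative error persists as $kh\to0$, whereas that of Eq. (3.11) vanishes.

Our results have three limitations. They concern normal incidence and frequency averages. They do not determine which fraction of $\overline U$ a given random layer returns to the detector. Finally, the constants are not optimized, and $kh\approx0.5$ at the longest-wavelength peak of Ref. [2]. We therefore claim no numerical error bar for that experiment.

## V. SUMMARY

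Causality and passivity confine the band-averaged diffuse reflectance of any overlayer between its direct emission and that emission plus the power launched into guided modes. The remainder is explicit and uniform in the mode lifetimes. For thin overlayers both bounds are proportional to the driving intensity, and for a lattice gas of spheres they require only one electrostatic covariance tensor. Multiple scattering through a waveguide can redistribute the launched power in frequency and direction, but to leading order it cannot increase its band average.

## APPENDIX A: PASSIVITY ESTIMATES

For $k''>0$, the field $E=Gb$ solves $\nabla\times\nabla\times E-k^2\epsilon E=k^2b$, where $\epsilon(z)$ describes the sample and the vacuum. Multiplying by $E^*/k$ and integrating gives
$$k\int E^*\cdot b=k^{-1}\!\int|\nabla\times E|^2-\int k\epsilon|E|^2 .$$
The right-hand side has a nonpositive imaginary part, so $\operatorname{Im}(G/k)\ge0$.

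Put $\mu=\operatorname{Im}(-1/k\chi)>0$. Then $\operatorname{Im}[(\chi^{-1}-G)/k]\le-\mu$. Hence $T$ exists, is analytic, and obeys $\|T\|\le1/(|k|\mu)$, a bound of the type used in Ref. [13].

The function $\mu$ is positive and harmonic in the upper half-plane. Its Poisson representation shows that $\mu/k''$ does not increase with $k''$. This proves the first inequality in Eq. (2.4).

For the second, write $r_\sigma=(\nu-Y_\sigma)/(\nu+Y_\sigma)$. Here $Y_s$ is the surface admittance and $Y_p$ the surface impedance, in vacuum units. Passivity gives $\operatorname{Re}Y_\sigma\ge0$. With $\kappa=\kappa'+i\kappa''$ we have $\kappa'\kappa''=k'k''$, and so
$$\operatorname{Re}\nu=\frac{k'\kappa'+k''\kappa''}{|k|^2}\ge\frac{2k'k''}{|k|^2}.$$
Moreover, $1+|r_\sigma|\le4|\nu|/\operatorname{Re}\nu$ and $|\hat p_\pm|^2\le1+2Q^2/|k|^2$.

The $s$ and $p$ blocks of Eq. (2.2) are orthogonal, and the exponentials have modulus at most one. The norm of the kernel is therefore at most
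$$\frac{2|k|}{\operatorname{Re}\nu}\Big(1+\frac{2Q^2}{|k|^2}\Big)\le\frac{\sqrt2\,(|k|^2+2Q^2)}{k''}\le\frac{4K^2}{k''}.$$
Multiplication by $h$ bounds the operator norm.

Each exponential differs from one by at most $2|\kappa|h=O(\xi)$. Replacing them by one thus changes $G_1$ by at most $C\xi^2\eta/k''$.

## APPENDIX B: FLUCTUATIONS OF THE LATTICE GAS

### 1. Absence of static resonances

For real $\epsilon_1>0$ we have $-1_\Omega G_s1_\Omega=\mathcal L\mathcal L^\dagger$. Here $\mathcal L\varphi=1_\Omega\nabla\varphi$ acts on potentials with the squared norm $\int\epsilon|\nabla\varphi|^2$, so $\|\mathcal L\|\le1$.

Given $\varphi$, subtract its mean on each sphere. Extend the result to a function supported in the concentric ball of diameter $a$. These balls are disjoint, so the extension has energy at most $\lambda_0^{-1}\int_\Omega|\nabla\varphi|^2$, where $\lambda_0>0$ depends only on $h/a$ and $\epsilon_1$.

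The spectrum of $\mathcal L\mathcal L^\dagger$ therefore lies in $\{0\}\cup[\lambda_0,1]$; compare Ref. [14]. Thus $T_s$ is bounded whenever $\chi$ is bounded and $-1/\chi$ stays away from $[\lambda_0,1]$. The bound survives small complex changes of $\chi$ and $\epsilon_1$.

### 2. Influence of one site

Let $|v|_l$ be the root-mean-square value of $v$ in lattice cell $l$, and let $|l-j|$ be the periodic distance in units of $a$. The operator $X=\chi1_\Omega G_s$ describes dipole and image fields, so its blocks obey $\|X_{lj}\|\le C(1+|l-j|)^{-3}$. By Eq. (3.10), $(1-X)^{-1}=1+T_sG_s$ is bounded.

We show that this inverse also decays, in the spirit of Ref. [15]. Choose $1+\gamma<s<2$ and weights $W_l=(1+\lambda|l|)^s$. With $\tau=\lambda|l-j|/(1+\lambda|j|)$,
$$|W_l/W_j-1|\le C(\tau+\tau^s).$$
Split $WXW^{-1}-X$ into two parts.

- For the blocks with $\tau\le1$, the factor above is at most $C(\lambda|l-j|)^{1/2}$. Row and column sums bound their norm by $C\lambda^{1/2}$.
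- For the other blocks, the sum of the squared norms is at most $C\lambda^{2s}\sum_{n\ne0}|n|^{2s-6}\sum_j(1+\lambda|j|)^{-2s}\le C\lambda^{2s-2}$.

Hence $W(1-X)^{-1}W^{-1}$ is bounded for a small fixed $\lambda$. For $v$ supported in cell $j$, the Cauchy-Schwarz inequality then gives
$$\sum_l(1+|l-j|)^\gamma\,|(1-X)^{-1}v|_l\le C|v|_j .\tag{B1}$$

The same argument applies to $\chi^*1_\Omega G_s^\dagger$. By duality, the local field $E=(1-G_s\chi1_\Omega)^{-1}e$ has $|E|_j\le C$ for every laterally uniform $e$ of unit norm.

Changing the occupation of site $j$ turns $\Omega$ into $\Omega'$ and $X$ into $X'$. It changes $b^s=T_se$ by
$$\Delta_jb^s=(1-X')^{-1}\chi(1_{\Omega'}-1_\Omega)E .$$
The left-hand side of Eq. (B1), evaluated for $\Delta_jb^s$, is therefore bounded by a constant.

### 3. Covariances

Reveal the $(L/a)^2$ occupations one at a time. The successive changes in the conditional mean of $b^s$ are uncorrelated, and each is an average of changes $\Delta_jb^s$. Also, $\langle b^s_{\mathbf Q}\rangle=0$ for $0<Q<2\pi/a$ by translation invariance.

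Site $j$ changes $b^s_{\mathbf Q}$ by $O(a^2/L^2)$. It changes the $\mathbf Q$ component of the dipole moment by
$$e^{-i\mathbf Q\cdot\mathbf x_j}\big[\Delta_j\mathbf M+O(a^3(Qa)^\gamma)\big],$$
where $\mathbf x_j$ is its position and $\Delta_j\mathbf M=O(a^3)$. Adding the variances gives $\mathsf S=O(a^4)$ and, for $0<Q\le\pi/a$,
$$\langle\|b^s_{\mathbf Q}\|^2\rangle\le\frac{Ca^2}{L^2},\qquad \langle m^s_{\mathbf Q}m^{s\dagger}_{\mathbf Q}\rangle=\frac{\mathsf S+O(a^4(Qa)^\gamma)}{L^2}.\tag{B2}$$
Here $m^s_{\mathbf Q}=\int_0^h(T_s\hat x)_{\mathbf Q}\,dz$.

### 4. Retardation

The kernel of $G_s+\hat z\hat z$ is
$$\frac Q2\big[q_\pm q_\pm e^{-Q|z-z'|}+r_\infty q_+q_-e^{-Q(z+z')}\big],\qquad q_\pm=\hat z\mp i\hat Q .$$
We compare it with Eq. (2.2), using Eq. (3.10) and $\kappa=iQ[1+O(k^2/Q^2)]$. The norm of $G_n-G_s$ in the order $\mathbf Q$ is at most $CQh$ for $Q\le K$, and at most $CK^2h/Q$ for $Q>K$.

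In particular, $\|G_n-G_s\|\le C\xi$. For small $\xi$, the operator $T_n$ is then bounded and analytic near $I$, which proves assumption 2.

Now use $(T_n-T_s)e=T_n(G_n-G_s)b^s$. We apply Eq. (B2) for $Q\le\pi/a$, and $\|b^s\|\le C$ for larger $Q$. This yields
$$\langle\|(T_n-T_s)e\|^2\rangle\le C\xi^4\ln(1/\xi),\qquad\langle\|\Pi T_se\|^2\rangle\le C\xi^2 .\tag{B3}$$
Cauchy's formula extends both estimates to the maxima over $I$ of four derivatives. Hence $\langle B^2\rangle\le C\xi^2$.

As in Sec. III C, Eq. (3.1) shows that replacing $m$ by $m^s$ in the averages of Eq. (3.9) costs $O(\xi^5\sqrt{\ln(1/\xi)})$ in the mean. The same equation bounds the band average of $\operatorname{Tr}\rho$ by a constant for each $Q\le K$.

Finally, $0\le\rho_\uparrow\le\rho$, and there are at most $CK^2L^2$ orders with $0<Q\le K$. The error term in Eq. (B2) therefore contributes $O(\xi^{4+\gamma})$. This proves Eq. (3.11).

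## APPENDIX C: APPROACHING THE UPPER BOUND

Take a slab on a mirror, with a single $s$-polarized guided mode. Let its wave number cross $2q$ at a frequency where $w>0$, and stay below $3q$ in the band. Assume that $q<k<2q$, and that $1+r$ and $1+r_s(q)$ do not vanish. Cover the slab with dielectric ridges
$$0<z<h\big(\tfrac12+\tfrac14\cos qy+\sigma\cos2qy\big),\qquad 0<\sigma\ll1 .$$
We choose $\psi=1$, and $\vartheta=1$ only for $Q=q$. All absorption tends to zero at fixed $h$, so that $P_{\rm tot}(b)=R$.

Every field points along $x$, and on such fields $T_0=\chi1_\Omega+O(\xi)$. It follows that $\overline U=c\sigma^2\xi^2+O(\xi^3)$ with $c>0$. The remainders in Eqs. (3.2) and (3.4) are $O(\xi^3)$.

Only the orders $\pm2q$ of $E_1$ are resonant. Call their amplitudes $E_\pm$ and put $|E|^2=|E_+|^2+|E_-|^2$. Then
$$E_1=\hat x\,(E_+e^{2iqy}+E_-e^{-2iqy})+O(\xi)(1+|E|).$$
To the same accuracy, the $z$ average of $d=T_0E_1$ is $\chi\sigma(E_++E_-)/2$ in the specular order and $\chi E_\pm/8$ in the orders $\pm q$.

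Without absorption, $A$ is the specular emission of $d$. Therefore
$$A\le C(\sigma^2+\xi^2)P_\uparrow(d)+C\xi^4 .$$
Equations (3.2) and (3.4) give $\overline{P_\uparrow(d)}+\overline A=\overline U+O(\xi^3)$, and so
$$\overline R\ge\overline D+(1-C\sigma^2)\,\overline U-O(\xi^3).$$
Letting first $\xi\to0$ and then $\sigma\to0$, we find $(\overline R-\overline D)/\overline U\to1$.
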